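\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\Sp}{\mathsf S}
\newcommand{\kk}{\mathsf k}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathscr I}
\newcommand{\Rg}{\mathscr R}
\newcommand{\Lg}{\mathscr L}
\newcommand{\Og}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
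\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A local-to-global criterion for the linear rigidity of random stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract }
A stationary random measure on $\RR^d$ is linearly $Q$-rigid, for a polynomial $Q$, if the integral of $Q$ over any bounded set can be recovered linearly from the outside. Lachi\`eze-Rey related this property to the pole at $0$ of the inverse spectral density $s^{-1}$, with a converse when $s$ is simple, isotropic or separable. We give a necessary and sufficient condition that holds for every spectral measure in every dimension: $Q$ is rigid if and only if it is a finite sum of polynomials, each forced by the germ of $s$ at a single point of $\RR^d\cup\{\infty\}$. A point other than the origin contributes either nothing or polynomials of unbounded degree. Hence the pole condition at $0$ is exact for every measure with finitely many rigid moments, for instance for canonical Gibbs processes. If this finiteness holds on a convex set $A$, the condition is exact on every neighbourhood of the dilate $dA$, and the factor $d$ is optimal. The main tool is that the local rings of the Paley--Wiener algebra are Noetherian. We also construct mixing point processes that are number rigid although their covariances decay rapidly and their number variance is of volume order.

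\section*{Introduction}

Interpolating a stationary process from the outside of a window is an old problem. Kolmogorov \cite{Kol} showed that one term of a stationary sequence lies in the closed linear span of the others exactly when the inverse of the spectral density is not integrable. For point processes the subject was renewed by Ghosh and Peres \cite{GP}. They found that the exterior of a disc determines the number of Ginibre points inside it, and both the number and the barycentre of the zeros of the planar Gaussian analytic function. Higher moments were considered in \cite{GK}, and second order sufficient conditions for number rigidity were given in \cite{GL1,BDQ}.

Lachi\`eze-Rey \cite{LR} treated these questions for a general wide-sense stationary measure $\M$ on $\RR^d$ with spectral density $s$. His main theorem deduces the rigidity of the moment of order $\kk\in\mathbb N^d$ from a pole of order $\kk$ of $s^{-1}$ at the origin. He proves the converse in three cases: when $s$ is \emph{simple} (finitely many poles of finite order, and a polynomial lower bound elsewhere) and, barring maximal rigidity, when $s$ is isotropic or separable. He also shows that the converse can fail in the plane. Later work has applied the sufficient condition \cite{LK} or studied maximal rigidity \cite{LRmax,Bj1}; see the survey \cite{LRsurvey}. To our knowledge the converse has not been extended beyond these three cases.

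\medskip
{\bf Necessary and sufficient conditions.}
Let $\Rg$ be the space of polynomials that are linearly rigid on every bounded set. To each $x\in\RR^d\cup\{\infty\}$ we attach a space of polynomials $\Rg_x$ that depends only on the germ of $s$ at $x$. Theorem~\ref{thm:main} states, with no hypothesis on $\M$, that
\[
\Rg=\Rg_0+\Rg_{x_1}+\dots+\Rg_{x_n}
\]
for finitely many points $x_j\ne0$, and that the Laplacian maps each $\Rg_{x_j}$ onto itself. The space $\Rg_0$ expresses the pole condition of \cite{LR}, after a correction that is needed for poles of infinite order (Example~\ref{ex:sin}). The other terms account for every failure of the converse. They are described geometrically in Theorem~\ref{thm:geom}, which gives a formula for $\Rg$ in the plane.

Each $\Rg_{x_j}$ is trivial or infinite dimensional. So the converse holds as soon as only finitely many moments are rigid, without symmetry and with any number of poles. Theorem~\ref{thm:finite} proves this on a set of explicit size, with the best constant.

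Like \cite{LR}, we deal with \emph{linear} rigidity only. We also do not make $\Rg_\infty$ explicit in general. It vanishes when $s$ has a polynomial lower bound at infinity; otherwise, already for $d=1$, computing it is a multiplier problem of Beurling--Malliavin type.

\medskip
{\bf Point processes.}
For canonical Gibbs processes, linear number rigidity is equivalent to the non-integrability of $s^{-1}$ at $0$ (Corollary~\ref{cor:gibbs}). For general point processes the terms $\Rg_{x_j}$ cannot be dropped, even when covariances decay faster than every power (Theorem~\ref{thm:pp}). This answers a question of \cite[Section 2.3]{LR}, repeated in \cite[Section 5.1.1]{LRsurvey}.

\medskip
{\bf Local rings of functions of exponential type.}
By the duality of \cite{LR}, $\Rg$ is determined by the Taylor expansions at $0$ of the functions of exponential type in $L^2(s^{-1})$. Up to polynomial factors these functions form an ideal of the Paley--Wiener algebra $\E$, and this ideal is an intersection of ideals defined by local conditions. The difficulty is to show that this intersection commutes with passing to Taylor expansions. We do so by proving that $\E$, localised at any point of $\CC^d$, is Noetherian (Theorem~\ref{thm:noeth}). We have not found this statement in the literature. Its proof uses the $L^2$ theorems of H\"ormander \cite{Hor} and Skoda \cite{Sko}, a cut-off argument of the kind used for interpolation by Berenstein and Taylor \cite{BT}, and Cohen's reduction to prime ideals.

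\medskip
Section~\ref{sec:spectral} fixes the notation, Section~\ref{sec:results} states the general results, and Section~\ref{sec:appli} applies them to point processes. The proofs are in Section~\ref{sec:proofs}.

\section{Spectral measure}\label{sec:spectral}

As in \cite{LR}, a wide-sense stationary (WSS) random measure $\M$ on $\RR^d$ assigns linearly to each bounded measurable $f$ with compact support a square integrable variable $I_\M(f)$, in such a way that
\begin{equation}\label{eq:var}
\Var I_\M(f)=(2\pi)^{-d}\int|\hat f|^2\,d\Sp,\qquad \hat f(u)=\int e^{-iu\cdot t}f(t)\,dt .
\end{equation}
The spectral measure $\Sp$ is non-negative and symmetric, and $\int(1+|u|)^{-d-1}\Sp(du)<\infty$ \cite[Lemma 3]{LR}. The \emph{spectral density} $s$ is the density of its absolutely continuous part. Every even integrable $s\ge0$ is the spectral density of a stationary Gaussian field.

We write $\psi\in L^2(s^{-1})$ if $\int|\psi|^2s^{-1}<\infty$, with $0/0=0$ and $c/0=\infty$ for $c>0$. A \emph{pole} is a point near which $s^{-1}$ is not integrable. We say that \emph{the origin has finite order} if $|u|^{2n}s^{-1}$ is integrable near $0$ for some $n\ge0$.

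\subsection{Functions of exponential type}

For $A$ compact, $\E(A)$ is the space of Fourier transforms $\hat T$ of distributions supported in $A$, and $\E=\bigcup_A\E(A)$ is the Paley--Wiener algebra. For $A$ convex, the Paley--Wiener--Schwartz theorem identifies $\E(A)$ with the entire functions that satisfy, for some $C$,
\begin{equation}\label{eq:pw}
|\psi(z)|\le C(1+|z|)^C\exp\Big(\sup_{t\in A}t\cdot\operatorname{Im}z\Big),\qquad z\in\CC^d .
\end{equation}
Let $\Og_x$ be the ring of holomorphic germs at $x$, let $\Og=\Og_0$, and let $\fn$ be the maximal ideal of $\Og$. Polynomials $Q\in\CC[t]=\CC[t_1,\dots,t_d]$ are paired with germs by
\[
\langle Q,\psi\rangle=\big(Q(i\partial)\psi\big)(0).
\]
Thus $\langle Q,\hat T\rangle=T(Q)$, and $\langle Q,D\psi\rangle=\langle D(i\partial)Q,\psi\rangle$ for $D\in\Og$. For a set $\fa$ of germs, $\fa^\perp$ denotes the space of polynomials orthogonal to it. If $\fa$ is an ideal of $\E$, then $\fa^\perp=(\fa\Og)^\perp$, because every germ is a polynomial modulo $\fn^k$. In that case $\fa^\perp$ is stable under differentiation, so it is non-trivial if and only if it contains $1$.

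For a Borel set $U\subset\RR^d$, define the ideal
\[
\I(U)=\Big\{\psi\in\E:\ \int_U\frac{|\psi(u)|^2}{(1+|u|)^{p}\,s(u)}\,du<\infty\text{ for some }p\Big\},\qquad \I=\I(\RR^d).
\]

\section{Rigidity of random stationary measures}\label{sec:results}

Following \cite{GP} and \cite[Section 4.3]{LR}, we call $\M$ \emph{linearly $Q$-rigid} on a compact set $A$ if
\[
\inf\big\{\Var I_\M(f):\ f\in C_c^\infty(\RR^d),\ f=Q\text{ near }A\big\}=0 .
\]
Then $I_\M(Q1_A)$ is an $L^2$ limit of constants plus linear statistics of $\M$ outside $A$. Conversely, such an approximation gives linear $Q$-rigidity on compact subsets of the interior of $A$, by convolution with a test function that reproduces $Q$.

Let $\Rg(A)$ be the space of such $Q$, and let $\Rg=\bigcap_A\Rg(A)$. Linear \emph{$\kk$-rigidity} on all bounded sets means $t^\kk\in\Rg$, and linear \emph{number rigidity} means $1\in\Rg$. We shall see that $\Rg=\I^\perp$ (Lemma~\ref{lem:dual}). We call $\M$ \emph{linearly maximally rigid} (LMR) if $\I=\{0\}$, that is, if $\Rg=\CC[t]$.

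\subsection{Local conditions}

\begin{definition}
For $x\in\RR^d\cup\{\infty\}$, let $\I_x$ be the union of the ideals $\I(U)$ over the neighbourhoods $U$ of $x$. The polynomials \emph{forced at $x$} are the elements of $\Rg_x=\I_x^\perp$.
\end{definition}

The space $\Rg_x$ depends only on the germ of $s$ at $x$. It is trivial if $x$ is finite and is not a pole. Likewise $\Rg_\infty=\{0\}$ if $s(u)\ge c|u|^{-p}$ for large $u$, which holds for point processes with an integrable truncated pair correlation function.

At the origin, $t^\kk\in\Rg_0$ means that $\partial^\kk\psi(0)=0$ for every $\psi\in\E$ that is in $L^2(s^{-1})$ near $0$. The \emph{$\kk$-pole} of \cite{LR} is the same requirement for polynomials $\psi$ only. The two notions agree if the origin has finite order, since $\psi$ can then be replaced by a Taylor polynomial. They also agree if $\kk=0$ or $d=1$. In general they differ.

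\begin{example}\label{ex:sin}
Let $s(u)=(u_2-\sin u_1)^2(1+|u|)^{-5}$ on $\RR^2$. A polynomial that is in $L^2(s^{-1})$ near $0$ vanishes on an arc of the sine curve, so it is zero. The origin is therefore a $\kk$-pole for every $\kk$. Yet $z_2-\sin z_1\in\I$, so $t_2\notin\Rg$. Hence \cite[Theorem 1]{LR}, in its arXiv version, has to be read with $\E$ in place of polynomials. The cause is Lemma 1 there: an analytic germ need not be equivalent to a polynomial.
\end{example}

\begin{theorem}\label{thm:main}
Let $\M$ be any WSS random measure on $\RR^d$. Then $\Rg_x\subset\Rg$ for every $x\in\RR^d\cup\{\infty\}$, and there are finitely many points $x_1,\dots,x_n\ne0$ of $\RR^d\cup\{\infty\}$ such that
\[
\Rg=\Rg_0+\Rg_{x_1}+\dots+\Rg_{x_n}.
\]
Moreover, $\Delta\Rg_x=\Rg_x$ for every $x\ne0$.
\end{theorem}

The proof is in Section~\ref{sec:prf-main}. Since $\Rg_x=\Delta^m\Rg_x\subset\Delta^m\Rg\subset\Rg$ for $x\neq0$, we obtain the following.

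\begin{corollary}\label{cor:dich}
We have $\Rg=\Rg_0+\Delta^m\Rg$ for every $m$. Either $\Rg=\Rg_0$, or $\Rg$ contains an infinite sequence $Q_0=1,Q_1,Q_2,\dots$ with $\Delta Q_{m+1}=Q_m$.
\end{corollary}

\subsection{Necessity of the pole at the origin}

By Corollary~\ref{cor:dich}, $\Rg=\Rg_0$ whenever $\Rg$ is finite dimensional. The next result locates the sets on which this takes effect. We write $\lambda A=\{\lambda t:t\in A\}$.

\begin{theorem}\label{thm:finite}
Let $A\subset\RR^d$ be compact and convex, and suppose that $\Rg(A)$ is finite dimensional. Then the origin has finite order, and
\[
\Rg(B)=\Rg=\Rg_0
\]
for every compact $B$ whose interior contains a translate of $dA$. In particular, $\M$ is linearly $\kk$-rigid on $B$ if and only if $0$ is a $\kk$-pole in the sense of \cite{LR}.

The factor $d$ is optimal. For every $0<\lambda<d$ there are a stationary Gaussian field and a symmetric convex body $A$ with $\dim\Rg(A)\le1$, $\Rg_0=\{0\}$ and $1\in\Rg(\lambda A)$.
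\end{theorem}

The proof, in Section~\ref{sec:prf-finite}, is elementary and does not use Theorem~\ref{thm:main}.

\subsection{Comparison with the literature}

If $s$ is simple, then $\I$ contains $z^\alpha P(z)$ for all large $|\alpha|$, where $P$ is a polynomial with $P(0)\neq0$. So $\Rg(A)$ is finite dimensional for every ball $A$, and Theorem~\ref{thm:finite} contains \cite[Proposition 2]{LR}.

If $s$ is isotropic and $\Rg\ne\Rg_0$, averaging the $Q_m$ of Corollary~\ref{cor:dich} over rotations shows that $|t|^{2m}\in\Rg$ for all $m$. For $\psi\in\I$, the function $\psi(z)\overline{\psi(\bar z)}$ is in $\I$, so the spherical means of $|\psi|^2$ vanish, and $\M$ is LMR. This recovers the isotropic converse on the family of all bounded sets. In the isotropic and separable cases, \cite[Theorem 2]{LR} needs only an arbitrarily small enlargement of $A$. Theorem~\ref{thm:finite} shows that this is special to those cases.

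\subsection{Poles away from the origin}

For $x\in\RR^d$, let $\Lg_x\subset\Og_x$ be the ideal of germs that are in $L^2(s^{-1})$ on a real neighbourhood of $x$, so that $\I_x=\Lg_x\cap\E$. The irreducible components of its complex zero germ are the \emph{polar germs} at $x$. The \emph{hull} of an irreducible analytic germ $W$ is the common zero set in $\CC^d$ of the functions of $\E$ that vanish on $W$.

When $d=2$ and $\Gamma\subset\CC^2$ is an irreducible analytic curve, let $n(\Gamma)$ be the supremum of the integers $n$ for which there are a real point $x\in\Gamma$ and a branch of $\Gamma$ at $x$ along which all germs of $\Lg_x$ vanish to order at least $n$. Put $n(\Gamma)=0$ if $\Gamma$ has no real point.

\begin{theorem}\label{thm:geom}
\begin{enumerate}
\item[(i)] The hull of an irreducible germ is an irreducible analytic subset of $\CC^d$. For finite $x$, we have $\Rg_x\ne\{0\}$ if and only if $0$ lies in the hull of a polar germ at $x$.
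\item[(ii)] Let $d=2$, and suppose that $\Rg_\infty=\{0\}$ and that $\M$ is not LMR. Then the divisor $\sum_{\Gamma\ni0}n(\Gamma)\,\Gamma$ is finite. If $D\in\Og$ is a local equation for it, then
\[
\Rg=\Lg_0^\perp+\{Q:\ D(i\partial)Q=0\}.
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:prf-geom}. In the setting of (ii), $\M$ is linearly number rigid exactly when $0$ is a pole or lies on the analytic continuation of a polar curve. The counterexample of \cite[Proposition 3]{LR} is the case where this curve is a line.

\begin{example}
Let $s(u)=\min(1,\dist(u,Z))^2(1+|u|)^{-3}$ on $\RR^2$.

First take $Z=\gamma\cup(-\gamma)$, where $\gamma\not\ni0$ is a closed arc of the circle with centre $(1,0)$ and radius $r$. If $r\ne1$, then $\Rg=\{0\}$. If $r=1$, then $D=(z_1^2+z_2^2)^2-4z_1^2$, and $\Rg$ is the space of polynomial solutions of $\Delta^2Q+4\partial_1^2Q=0$.

Next take $Z=\{(\pm\sqrt n,0):n\ge1\}$. Then $\Rg_x=\{0\}$ for all finite $x$. But $z_2\in\I$, and by Jensen's formula every $\psi\in\I_\infty$ vanishes on the first axis. Hence $\Rg=\Rg_\infty=\CC[t_1]$, and the point at infinity cannot be omitted from Theorem~\ref{thm:main}.
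\end{example}

\section{Applications}\label{sec:appli}

\subsection{Gibbs measures}

Let $\PP$ be a stationary, locally square integrable point process of positive intensity. Call $\PP$ \emph{diffuse} on a convex body $A$ if, given the configuration outside $A$ and $\PP(A)=n$, the law of the $n$ points in $A$ is absolutely continuous on $A^n$. This follows from canonical DLR equations. It holds for example for the Ginibre process \cite{GP}, the $\mathrm{Sine}_\beta$ processes \cite{DHLM} and the circular Riesz gas \cite{DV}.

\begin{corollary}\label{cor:gibbs}
Let $\PP$ be diffuse on $A$, and let $B$ be a compact set whose interior contains a translate of $dA$. Then $|u|^2s^{-1}$ is integrable near $0$, and $\PP$ is linearly number rigid on $B$ if and only if
\[
\int_{B(0,\varepsilon)}s^{-1}(u)\,du=\infty\qquad\text{for all }\varepsilon>0 .
\]
\end{corollary}

\begin{proof}
If $Q$ is not constant and $n\ge1$, the level sets of $\sum_{j\le n}Q(t_j)$ in $A^n$ are Lebesgue null. So $I_\PP(Q1_A)$ is not a function of the outside, and $\Rg(A)$ contains only constants. Theorem~\ref{thm:finite} gives the equivalence. It also shows that the origin has finite order and that $\Rg_0$ contains only constants. By finite dimensional duality, $z_1,\dots,z_d\in\I_0$.
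\end{proof}

No isotropy, decay of correlations or information on the zeros of $s$ is needed here. In particular, a diffuse process that is linearly number rigid, and whose spectral measure has a continuous density near $0$, is hyperuniform.

\subsection{Rigid point processes that are not hyperuniform}

Ghosh and Lebowitz \cite{GL1} asked whether number rigidity requires hyperuniformity, possibly under an assumption of correlation decay. Without decay the answer is no: Klatt and Last \cite{KL} built rigid hyperfluctuating processes, and Bj\"orklund \cite{Bj1} showed that a generic ergodic process is LMR and has a number variance that is far above volume order along a sequence of radii. The question in \cite{LR} concerns processes with standard second order behaviour.

\begin{theorem}\label{thm:pp}
For every $d\ge1$ there is a stationary mixing simple point process $\PP$ on $\RR^d$ such that:
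\begin{enumerate}
\item[(a)] for $f,g\in C_c^\infty$, $\Cov\big(I_\PP(f),I_\PP(g(\cdot-x))\big)=O(|x|^{-n})$ for every $n$, and $\Sp$ has a $C^\infty$ density $s$;
\item[(b)] $s(0)>0$, and $\Var\PP(B(0,R))\sim s(0)\operatorname{vol}B(0,R)$ as $R\to\infty$;
\item[(c)] $s=0$ on $\{1<|u|<2\}$, so that $\PP$ is LMR.
\end{enumerate}
For $d\ge2$ there is also one that satisfies (a), (b) and $\Rg=\CC[t_1,\dots,t_{d-1}]$. It is linearly number rigid but not LMR.
\end{theorem}

The construction, in Section~\ref{sec:prf-pp}, fills the cells of a random tessellation and then moves the points slightly. Cell fillings are used in \cite{LK,Bj2} to flatten the spectrum near $0$, and exact spectral gaps are obtained in \cite{Bj3} for lattice-induced actions, which are not mixing. That a gap gives maximal rigidity is due to \cite{GL2}.

\section{Proofs}\label{sec:proofs}

We use \cite{Mat} for commutative algebra and \cite{Dem} for the basic theory of analytic sets.

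\subsection{Duality}

The first assertion below is \cite[Theorem 7]{LR}. We include the short proof.

\begin{lemma}\label{lem:dual}
For $A$ compact, $\Rg(A)=(\E(A)\cap L^2(s^{-1}))^\perp$. Moreover $\Rg=\I^\perp=\Rg(A)$ for every sufficiently large ball $A=\bar B(0,R)$.
\end{lemma}

\begin{proof}
Fix $f\in C_c^\infty$ equal to $Q$ near $A$. By \eqref{eq:var}, $Q\in\Rg(A)$ if and only if $\int\hat f\varphi\,d\Sp=0$ for each $\varphi\in L^2(\Sp)$ such that $\int\hat h\varphi\,d\Sp=0$ for all $h\in C_c^\infty(A^c)$. The last condition says that the tempered distribution $T(h)=(2\pi)^{-d}\int\hat h\varphi\,d\Sp$ is supported in $A$. Then $\varphi\Sp=\psi(-u)\,du$ with $\psi=\hat T\in\E(A)$. Since $s$ is even, $\int|\psi|^2s^{-1}=\int|\varphi|^2s<\infty$.

Conversely, each $\psi\in\E(A)\cap L^2(s^{-1})$ arises in this way. Take $\varphi=\psi(-\cdot)/s$, set to $0$ on $\{s=0\}$ and on a null set carrying the singular part of $\Sp$. As $T(f)=\langle Q,\psi\rangle$, the first assertion follows, and it gives $\I^\perp\subset\Rg$.

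Choose $\psi_1,\dots,\psi_m\in\I$ that generate $\I\Og$, and let $\phi$ be the Fourier transform of a test function, with $\phi(0)=1$. If $A$ is large, then $P\phi\psi_j\in\E(A)\cap L^2(s^{-1})$ for all $j$ and all polynomials $P$. These functions span $\I\Og$ modulo every power of $\fn$. Hence $\Rg\subset\Rg(A)\subset\I^\perp$.
\end{proof}

\subsection{Separating an irreducible component}

Put $\omega(z)=\sqrt{1+|\operatorname{Im}z|^2}+\log(1+|z|^2)$. This function is smooth, Lipschitz and plurisubharmonic. Write $f\lesssim g$ if $f\le Ce^{C\omega}g$ for some $C$, and call $f$ \emph{admissible} if $\int_{\CC^d}|f|^2e^{-C\omega}<\infty$ for some $C$. By \eqref{eq:pw} and the mean value inequality, an entire function $F$ lies in $\E$ if and only if $|F|\lesssim1$, and if and only if $F$ is admissible.

Let $\psi=(\psi_1,\dots,\psi_c)\in\E^c$ be non-zero, with $1\le c\le d$, and let $\kappa=c+\frac12$. We need three classical results.
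\begin{itemize}
\item[(H)] If $v$ is a $\bar\partial$-closed $(0,1)$-form and $|v||\psi|^{-\kappa}$ is admissible, then $\bar\partial w=v$ has a solution such that $w|\psi|^{-\kappa}$ is admissible. This is \cite[Theorem 4.4.2]{Hor} with the weight $2\kappa\log|\psi|+C\omega$.
\item[(S)] If $F$ is entire and $F|\psi|^{-\kappa}$ is admissible, then $F\in\sum_j\psi_j\E$. Indeed, Skoda's theorem \cite[Th\'eor\`eme 1]{Sko} says that for $\alpha>1$, $q=c-1$ and $\varphi$ plurisubharmonic, $\int|F|^2|\psi|^{-2\alpha q-2}e^{-\varphi}<\infty$ implies $F=\sum a_j\psi_j$ with $a_j$ entire and $\int|a_j|^2|\psi|^{-2\alpha q}e^{-\varphi}<\infty$. Take $\varphi=C\omega$, and $\alpha q+1=\kappa$ if $c\ge2$. For $c=1$ any $\alpha$ will do.
\item[(CLN)] If $\varphi$ is smooth and plurisubharmonic on $B(a,2)\subset\CC^c$, then $\int_{B(a,1)}\det(\partial_j\bar\partial_k\varphi)\le C_c\sup|\varphi|^c$. This is the Chern--Levine--Nirenberg inequality \cite[Chapter III]{Dem}.
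\end{itemize}

\begin{lemma}\label{lem:sep}
Let $J=\det(\partial_j\psi_k)_{j,k\le c}$, and let $V$ be an irreducible component of $Z=\{\psi=0\}$ on which $J\not\equiv0$. There is $h\in\E$ such that:
\begin{enumerate}
\item[(i)] on $Z\cap\{J\ne0\}$, the function $h$ equals $J^{2c+3}$ at points of $V$ and $0$ at all other points;
\item[(ii)] $hg\in\sum_j\psi_j\E$ for every $g\in\E$ that vanishes on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=(z',z'')\in\CC^c\times\CC^{d-c}$, and let $L_z$ be the Jacobian matrix of $\psi$ in $z'$.

\emph{A tube around $V$.} Let $m=Ke^{K\omega}$, with $K\ge1$ so large that $m(z)$ bounds $|J(z)|$, the norm of the adjugate of $L_z$, and the norm of the second derivative of $\psi$ on $B(z,1)$. Put
\[
\delta=\frac{|J|}{2m^2}\le\frac12,\qquad \Omega=\{|\psi|<\delta^2\}\subset\{J\ne0\}.
\]
For $z\in\Omega$, the map $y\mapsto y-L_z^{-1}\psi(z'+y,z'')$ has a differential of norm at most $m^2\delta/|J|=1/2$ on $\{|y|\le\delta(z)\}$. Its value at $0$ has norm at most $m|\psi|/|J|<\delta/2$. So it has a unique fixed point $y$ in this ball, and $y$ is an interior point. The point $\pi(z)=(z'+y,z'')$ satisfies
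\begin{equation}\label{eq:newton}
\pi(z)\in Z\cap\{J\ne0\},\qquad|\pi(z)-z|\le2m|\psi(z)|/|J(z)|,
\end{equation}
and $\pi$ is continuous by the implicit function theorem. Since $Z\cap\{J\ne0\}$ is a manifold, $V$ meets it in an open and closed subset. Therefore $\Omega_V=\pi^{-1}(V)$ is open and closed in $\Omega$.

Take a smooth $\theta$ with $\theta=1$ on $[0,\frac14]$ and $\theta=0$ on $[\frac12,\infty)$, and set $\chi=\theta(|\psi|^2/\delta^4)1_{\Omega_V}$. This function is smooth on $\{J\ne0\}$. Where $\nabla\chi\ne0$ we have $\delta^2/2\le|\psi|\le\delta^2$. Since $|\nabla\psi|+|\nabla\delta|\lesssim1$, it follows that $|\nabla\chi|\lesssim|J|^{-2}$.

\emph{Construction of $h$.} Let $N=2c+3$. The function $J^N\chi$ is $C^1$ on $\CC^d$, and $v=\bar\partial(J^N\chi)$ satisfies
\[
|v||\psi|^{-\kappa}\lesssim|J|^{N-2-2\kappa}=1 .
\]
Let $w$ be given by (H), and put $h=J^N\chi-w$. This function is entire and admissible, so $h\in\E$. Near a point of $Z\cap\{J\ne0\}$, the function $\chi$ is constant, so $w$ is holomorphic. As $|\psi|^{-2\kappa}$ is not integrable near that point, $w$ vanishes there. This proves (i).

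\emph{Division.} Let $g\in\E$ vanish on $V$. By \eqref{eq:newton}, $|g|\lesssim|\psi|/|J|$ on $\Omega_V$. Hence
\[
|hg||\psi|^{-\kappa}\lesssim|w||\psi|^{-\kappa}+|J||\psi|^{\frac12-c}.
\]
By (S), it remains to show that the last term is admissible. Apply (CLN), for fixed $z''$, to $z'\mapsto(|\psi|^2+\eta)^{1/(2c)}$. As $\eta\to0$, the determinant of its complex Hessian converges off $Z$ to $(2c)^{-c-1}|J|^2|\psi|^{1-2c}$. By Fatou's lemma and integration in $z''$,
\[
\int_{B(a,1)}|J|^2|\psi|^{1-2c}\le C\sup_{B(a,3)}|\psi|\le C'e^{C'\omega(a)}\qquad(a\in\CC^d).
\]
Summing over a lattice of centres $a$ gives admissibility.
\end{proof}

\subsection{The local rings of the Paley--Wiener algebra}

Let $\fm=\{\psi\in\E:\psi(0)=0\}$. The localisation $\E_\fm\subset\Og$ consists of the quotients $\psi/\varphi$ with $\psi,\varphi\in\E$ and $\varphi(0)\ne0$. By Taylor's formula with integral remainder and \eqref{eq:pw}, $\fm$ is generated by $z_1,\dots,z_d$, and $\E/\fm^k=\CC[z]/(z)^k$. So the completion of $\E_\fm$ is $\CC[[z]]$. Translations of $\CC^d$ preserve $\E$, so everything we prove at $0$ holds at each point. We write $Z(\fp)$ for the common zero set of an ideal $\fp$.

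\begin{theorem}\label{thm:noeth}
The ring $\E_\fm$ is Noetherian, hence a regular local ring of dimension $d$. For every prime ideal $\fp$ of $\E$, the analytic set $Z(\fp)$ is empty or irreducible.
\end{theorem}

Let $\fp$ be a prime ideal of $\E$. Choose $\psi_1,\dots,\psi_c\in\fp$, with $c\ge0$ as large as possible, such that some $c\times c$ minor $J$ of their Jacobian matrix is not in $\fp$ (with $J=1$ if $c=0$). After permuting coordinates, $J$ is the minor of Lemma~\ref{lem:sep}.

\begin{lemma}\label{lem:prime}
Suppose that $\fp\subset\fm$ and that $\E_\fm/\fp\E_\fm$ is Noetherian. Let $Y$ be an irreducible component of the germ of $Z(\fp)$ at $0$, and let $V$ be an irreducible component of $\{\psi_1=\dots=\psi_c=0\}$ that contains $Y$. Then
\[
\fp=\{g\in\E:\ g=0\text{ on }V\}.
\]
In particular $J\not\equiv0$ on $V$, and $c\ge1$ unless $\fp=0$.
\end{lemma}

\begin{proof}
The completion of the Noetherian local domain $\E_\fm/\fp\E_\fm$ is $\CC[[z]]/\fp\CC[[z]]$, and completion is flat. So every $g\in\E\setminus\fp$ is a non-zero-divisor in this ring, and hence in its subring $\Og/\fp\Og$. The ideal of $Y$ is a minimal prime over $\fp\Og$, so it consists of zero-divisors of $\Og/\fp\Og$. Thus a function of $\E$ that vanishes on $Y$ belongs to $\fp$. This gives one inclusion. It also provides a point $y\in Z(\fp)\cap V$ with $J(y)\ne0$.

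For $k>c$, let $D_kg$ be the Jacobian determinant of $(\psi_1,\dots,\psi_c,g)$ with respect to $(z_1,\dots,z_c,z_k)$. By the maximality of $c$, we have $D_k\fp\subset\fp$. Near $y$, the set $V$ is a manifold and the vector fields $D_k$ form a frame of its tangent bundle. If $g\in\fp$, all the iterated derivatives $D_{k_1}\cdots D_{k_r}g$ lie in $\fp$, so they vanish at $y$. Hence $g=0$ on $V$ near $y$, and then on all of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
Suppose that $\E_\fm$ is not Noetherian. By Zorn's lemma some ideal is maximal among those that are not finitely generated, and by Cohen's argument \cite[Theorem 3.4]{Mat} it is prime. Write it as $\fp\E_\fm$, where $0\ne\fp\subset\fm$ is a prime ideal of $\E$. All larger ideals are finitely generated, so $\E_\fm/\fp\E_\fm$ is Noetherian. Lemmas~\ref{lem:prime} and~\ref{lem:sep} then give
\[
h\in\E\setminus\fp\qquad\text{with}\qquad h\fp\subset(\psi_1,\dots,\psi_c)\subset\fp .
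\]
The ideal $\fp\E_\fm+h\E_\fm$ is finitely generated, so it equals $\fa+h\E_\fm$ for some finitely generated $\fa\subset\fp\E_\fm$. If $g\in\fp\E_\fm$, write $g=a+hb$ with $a\in\fa$. Then $hb\in\fp\E_\fm$, so $b\in\fp\E_\fm$. Hence $\fp\E_\fm=\fa+(\psi_1,\dots,\psi_c)\E_\fm$ is finitely generated, a contradiction. Regularity and the dimension are read off the completion.

Now let $\fp\neq0$ be any prime ideal. Lemma~\ref{lem:prime} applies at each point of $Z(\fp)$, with the same $\psi_1,\dots,\psi_c$. So $Z(\fp)$ is a union of components $V$ of $\{\psi=0\}$, each having $\fp$ as its ideal. If $V\ne V'$ were two of them, the function $h$ of Lemma~\ref{lem:sep} would vanish on $V'$ but not on $V$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:prf-main}

\begin{lemma}\label{lem:perp}
Let $\fa,\fb$ be ideals of $\E$.
\begin{enumerate}
\item[(i)] $(\fa\cap\fb)^\perp=\fa^\perp+\fb^\perp$.
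\item[(ii)] If $q\in\E$ is a non-zero-divisor modulo $\fa$, then $q(i\partial)\fa^\perp=\fa^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Localisation preserves annihilators, finite intersections and non-zero-divisors, so we work in $\E_\fm$. Let $\ell$ be a linear form on an ideal $\mathfrak c$, and suppose it vanishes on $\fm^k\mathfrak c$. By Theorem~\ref{thm:noeth} and the Artin--Rees lemma, $\ell$ vanishes on $\mathfrak c\cap\fm^n$ for some $n$. It therefore extends to a linear form on $\E_\fm/\fm^n=\CC[z]/(z)^n$. That is, $\ell=\langle Q_1,\cdot\rangle$ for a polynomial $Q_1$.

(i) Given $Q\in(\fa\cap\fb)^\perp$, apply this with $k>\deg Q$ to the form $\ell(a+b)=\langle Q,b\rangle$, which is well defined on $\fa+\fb$. Then $Q_1\in\fa^\perp$ and $Q-Q_1\in\fb^\perp$.

(ii) Given $Q\in\fa^\perp$, apply it to the form $\ell(a+qf)=\langle Q,f\rangle$, which is well defined on $\fa+(q)$. Then $Q_1\in\fa^\perp$ and $q(i\partial)Q_1=Q$.

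The reverse inclusions are immediate.
\end{proof}

Since $\I\subset\I_x$, Lemma~\ref{lem:dual} gives $\Rg_x\subset\Rg$. As a neighbourhood $U$ shrinks to $x$, the ideals $\I(U)\E_\fm$ increase, so they stabilise by Theorem~\ref{thm:noeth}. Hence $\Rg_x=\I(U_x)^\perp$ for some open neighbourhood $U_x$ of $x$. Cover the compact space $\RR^d\cup\{\infty\}$ by finitely many sets $U_{x_0},\dots,U_{x_n}$, with $x_0=0$. Then $\I=\bigcap_j\I(U_{x_j})$, and Lemma~\ref{lem:perp}(i) gives $\Rg=\sum_j\Rg_{x_j}$.

Finally, let $x\ne0$ and $q=-\sum_jz_j^2$. On a real neighbourhood of $x$ the function $|q|$ is bounded below, so $q\psi\in\I_x$ implies $\psi\in\I_x$. Since $q(i\partial)=\Delta$, Lemma~\ref{lem:perp}(ii) gives $\Delta\Rg_x=\Rg_x$.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:prf-finite}

After a translation, $0\in A$ and $B\supset b+dA+\bar B(0,\eta)$ for some $b\in\RR^d$ and $\eta>0$. Let $\mathcal V=\E(A)\cap L^2(s^{-1})$.

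\emph{Choice of $d$ functions.} By Lemma~\ref{lem:dual}, $\dim\Og/(\mathcal V\Og+\fn^k)\le\dim\Rg(A)$ for all $k$. So these ideals stabilise, and by Nakayama's lemma $\mathcal V\Og$ contains a power of $\fn$. Thus no prime ideal other than $\fn$ contains $\mathcal V$. A complex vector space is not a finite union of proper subspaces. We can therefore choose $\psi_1,\dots,\psi_d\in\mathcal V$ one after another, with $\psi_{j+1}$ outside all the minimal primes over $(\psi_1,\dots,\psi_j)\Og$ other than $\fn$. The zero germ of $\psi_1,\dots,\psi_j$ then has dimension at most $d-j$. So $(\psi_1,\dots,\psi_d)\Og\supset\fn^n$ for some $n\ge1$.

\emph{A determinant.} Let $p_j$ be the Taylor polynomial of $\psi_j$ of order $n$. Then $(z)^n\subset(p_1,\dots,p_d)+(z)^{n+1}$ in $\CC[z]$. By Nakayama's lemma there are polynomials $q$ and $c_{\alpha k}$ with $q(0)=1$ and
\[
qz^\alpha=\sum_kc_{\alpha k}p_k\qquad(|\alpha|=n).
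\]
Taylor's formula gives $\psi_j=p_j+\sum_{|\alpha|=n}z^\alpha r_{j\alpha}$, where
\[
r_{j\alpha}(z)=\frac n{\alpha!}\int_0^1(1-\tau)^{n-1}\big(\partial^\alpha\psi_j(\tau z)-\partial^\alpha\psi_j(0)\big)\,d\tau .
\]
We have $r_{j\alpha}(0)=0$, and $r_{j\alpha}\in\E(A)$ by \eqref{eq:pw}, because $0\in A$. Hence
\[
q\psi_j=\sum_ka_{jk}p_k,\qquad a_{jk}=q\delta_{jk}+\sum_\alpha r_{j\alpha}c_{\alpha k}\in\E(A),\qquad a(0)=\mathrm{Id}.
\]
By Cramer's rule, $p_k\det a\in\I$ for each $k$. So $G=q\det a$ satisfies
\[
G\in\E(dA),\qquad G(0)=1,\qquad z^\alpha G\in\I\quad(|\alpha|=n).
\]
It follows that the origin has finite order, and that $G\in\I(\{|u|>\varepsilon\})$ for every $\varepsilon>0$.

\emph{Conclusion.} Let $Q\in\Rg(B)$, and let $P$ be a polynomial that is in $L^2(s^{-1})$ near $0$. Then $PG\in\I$. Choose $\phi$, the Fourier transform of a test function supported in $B(b,\eta)$, such that $G\phi=1+O(|z|^{\deg Q+1})$. Then $PG\phi\in\E(B)\cap L^2(s^{-1})$, so $\langle Q,P\rangle=\langle Q,PG\phi\rangle=0$. Since the origin has finite order, this means $Q\in\Rg_0$. Thus $\Rg(B)\subset\Rg_0\subset\Rg\subset\Rg(B)$.

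\emph{Optimality.} Let $\Lambda=2\pi\ZZ^d\setminus\{0\}$, and set
\[
s(u)=(1+|u|)^{-d-1}\min(1,\dist(u,\Lambda))^d,\qquad A=\{t:\|t\|_1\le\tfrac12+\eta\},
\]
where $\eta>0$ satisfies $\lambda(1+2\eta)<d$. The origin is not a pole, so $\Rg_0=\{0\}$. Let $\phi$ be the Fourier transform of a test function supported in $\{\|t\|_1\le\eta\}$, with $\phi(0)=1$. For every $j$ and every polynomial $P$, the function $P\phi\sin(z_j/2)$ lies in $\E(A)\cap L^2(s^{-1})$. These functions span $\fn$ modulo each of its powers, so $\Rg(A)$ contains only constants.

Now let $\psi=\hat T\in\E(\lambda A)\cap L^2(s^{-1})$. Then $T\in L^2$, and $\psi=0$ on $\Lambda$. The periodic function $\sum_{m\in\ZZ^d}T(\cdot+m)$ has Fourier coefficients $\psi(2\pi k)$, so it equals $\psi(0)$ almost everywhere. It also vanishes near $(\frac12,\dots,\frac12)$, because all integer translates of this point have $\ell^1$ norm at least $d/2$. Hence $\psi(0)=0$, and $1\in\Rg(\lambda A)$.\qed

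\subsection{Proof of Theorem~\ref{thm:geom}}\label{sec:prf-geom}

(i) The functions of $\E$ that vanish on an irreducible germ form a prime ideal, so the hull is irreducible by Theorem~\ref{thm:noeth}. Let $\fp_1,\dots,\fp_r$ be the primes obtained in this way from the polar germs at $x$. By the local Nullstellensatz, $(\fp_1\cdots\fp_r)^N\subset\I_x\subset\bigcap_j\fp_j$ for some $N$. Therefore $\I_x\subset\fm$ if and only if $\fp_j\subset\fm$ for some $j$.

(ii) The order of vanishing of an entire function along an irreducible curve is the same on all its branches. So every $\psi\in\I$ vanishes to order at least $n(\Gamma)$ along $\Gamma$. Since $\I\ne\{0\}$, the divisor is finite, and $\I\subset\Lg_0\cap D\Og$. Thus $\Rg$ contains $\Lg_0^\perp$ and $(D\Og)^\perp=\{Q:D(i\partial)Q=0\}$.

By Theorem~\ref{thm:main}, it remains to show that $\Rg_x\subset\Lg_0^\perp+(D\Og)^\perp$ for finite $x$. The ideal $\Lg_x$ is non-zero, so it has a primary decomposition
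\[
\Lg_x=\fq\cap(f_1^{n_1})\cap\dots\cap(f_r^{n_r}),
\]
where the germs $f_j\in\Og_x$ are irreducible and $\fq$ contains a power of the maximal ideal. By Lemma~\ref{lem:perp}(i), $\Rg_x$ is the sum of the annihilators of the intersections of these ideals with $\E$. The annihilator of $\fq\cap\E$ is trivial if $x\ne0$. If $x=0$, it equals $\fq^\perp\subset\Lg_0^\perp$.

For the term of index $j$, let $\fp=(f_j)\cap\E\supset\I$. By (i), $\Gamma=Z(\fp)$ is an irreducible curve containing the branch $\{f_j=0\}$, so $n_j\le n(\Gamma)$. Since $(f_j^{n_j})\cap\E\supset\fp^{n_j}$, it suffices to bound $(\fp^{n_j})^\perp$. This space is trivial if $0\notin\Gamma$.

If $0\in\Gamma$, then $\fp\E_\fm$ is a prime of height one in a regular local ring. So it is generated by a single $f$, whose zero germ at $0$ is that of $\Gamma$. By Lemma~\ref{lem:prime}, some element of $\fp$ has a gradient that is not identically zero on $\Gamma$. Hence $f$ vanishes to order one along each branch of $\Gamma$ at $0$. So $f^{n_j}$ divides $D$ in $\Og$, and $(\fp^{n_j})^\perp=(f^{n_j}\Og)^\perp\subset(D\Og)^\perp$.\qed

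\subsection{Proof of Theorem~\ref{thm:pp}}\label{sec:prf-pp}

\emph{Step 1: a net with local dependence.} Let $\xi_1,\xi_2,\dots$ be independent unit Poisson processes whose points carry independent fair coins. Call $y\in\xi_n$ \emph{isolated} if $\xi_n\cap B(y,1)=\{y\}$. Start from $D_0=\emptyset$. To obtain $D_n$, add to $D_{n-1}$ each isolated $y\in\xi_n$ for which $B(y,\frac12)$ contains a point at distance more than $2$ from $D_{n-1}$. The set $D=\bigcup_nD_n$ is $1$-separated.

If an open ball of radius $\frac14$ contains an isolated point of $\xi_n$, then all its points are within distance $2$ of $D_n$. These events are independent in $n$ and have a fixed positive probability. Hence almost surely every point of $\RR^d$ is within distance $2$ of $D$. Moreover $D=D_{\lceil r\rceil}$ on $B(0,r)$ outside an event of probability $O(e^{-cr})$. Each round looks to a distance at most $3$. So resampling the processes $\xi_n$ outside $B(0,5r)$ leaves $D$ and its coins unchanged in $B(0,r)$, except with probability $O(e^{-cr})$.

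\emph{Step 2: an almost uniform configuration.} The Voronoi cell $C_y$ of $y\in D$ is convex and lies in $\bar B(y,2)$. For a small $\varepsilon>0$, let $\Pi$ be the union of the sets $(y+\varepsilon\ZZ^d)\cap\operatorname{int}C_y$, where $y$ itself is deleted if its coin shows tails. Identify $\Pi$ with its counting measure, and put $\mu=\varepsilon^d\Pi$. Counting lattice points in convex sets gives $\mu(B(x,1))\le C$ for all $x$, and
\begin{equation}\label{eq:flat}
\Big|\int f\,d\mu-\int f\Big|\le C\varepsilon\int\sup_{B(x,5)}(|f|+|\nabla f|)\,dx ,
\end{equation}
with a deterministic $C$ that does not depend on $\varepsilon$.

\emph{Step 3: opening a gap.} Fix a real Schwartz function $\chi$ with $\hat\chi\in C_c^\infty(\RR^d\setminus\{0\})$ and $\hat\chi=1$ on $\{1<|u|<2\}$. Since $0\notin\operatorname{supp}\hat\chi$, there is a real Schwartz vector field $K$ with $\chi*\operatorname{div}K=\chi$. For a bounded continuous real function $w$, put
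\[
v=K*w,\qquad\mu_w=(\mathrm{id}+v)_*\mu,\qquad\Phi(w)=\chi*w+\chi*\mu_w .
\]
The differential of $\Phi$ at $w$ is the integral operator with kernel
\[
k_w(x,x')=\chi(x-x')-\int\nabla\chi(x-y-v(y))\cdot K(y-x')\,\mu(dy).
\]
This expression vanishes if $v=0$ and $\mu$ is replaced by Lebesgue measure. By \eqref{eq:flat}, for $\|w\|_\infty\le1$ we therefore have $|k_w(x,x')|\le(\varepsilon+\|w\|_\infty)k_0(x-x')$, where $k_0$ is a fixed rapidly decreasing function. Also $\|\Phi(0)\|_\infty\le C_0\varepsilon$, because $\int\chi=0$.

Fix $\varepsilon$ so small that $k=(1+2C_0)\varepsilon k_0$ has integral at most $\frac12$, and that $\|w\|_\infty\le2C_0\varepsilon$ implies $\|w\|_\infty,\|v\|_\infty,\|\nabla v\|_\infty<1$. Then $\Phi$ is a contraction of the ball $\{\|w\|_\infty\le2C_0\varepsilon\}$ into itself. Let $w$ be its fixed point, and define
\[
\PP=(\mathrm{id}+v)_*\Pi .
\]
This is a simple point process with bounded local counts. It is an equivariant factor of a Poisson process, so it is stationary and mixing. The equation $w-\chi*w=\varepsilon^d\chi*\PP$ shows that the Fourier transform of $\PP$ vanishes on $\{1<|u|<2\}$. By \eqref{eq:var}, which extends to Schwartz functions, $\Sp$ vanishes there too. This gives (c).

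\emph{Step 4: stability.} Let $\Pi,\Pi'$ be two configurations as in Step 2, and let $\bar\chi(x)=\sup_{B(x,1)}|\chi|$. The two fixed point equations give $|w-w'|\le k*|w-w'|+\bar\chi*|\mu-\mu'|$. Iterating,
\begin{equation}\label{eq:stab}
|v-v'|\le\rho*|\Pi-\Pi'|,\qquad\rho=\varepsilon^d|K|*\bar\chi*\sum_{j\ge0}k^{*j}.
\end{equation}
The measure $\sum_jk^{*j}$ has finite moments of all orders, so $\rho$ is rapidly decreasing.

Let $f\in C_c^\infty$. By Step 1 and \eqref{eq:stab}, resampling outside $B(0,5r)$ changes the bounded variable $I_\PP(f)$ by $O(r^{-n})$ in $L^2$, for every $n$. So $I_\PP(f)$ is within $O(r^{-n})$ of its conditional expectation given the processes $\xi_j$ in $B(0,5r)$. Independence over disjoint balls gives the covariance bound in (a). Thus the Fourier transform of $|\hat f|^2\Sp$ decreases rapidly for every such $f$, and $\Sp$ has a smooth density.

Next take $f=1$ on $B(0,1)$, and let $f_R=f(\cdot/R)$. Turning the coin of $y\in D\cap B(0,R-1)$ from tails to heads adds a point in $B(0,R)$. By \eqref{eq:stab}, it moves the other points by a total distance $O(1)$. So it increases $I_\PP(f_R)$ by $1+O(1/R)$, uniformly. Given $D$, the signs of the coins are orthonormal, and Bessel's inequality yields
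\[
\Var I_\PP(f_R)\ge\big(\tfrac12-O(1/R)\big)^2\,\mathbf E\,\#\big(D\cap B(0,R-1)\big)\ge cR^d
\]
for large $R$. Since $R^{-d}\Var I_\PP(f_R)\to s(0)\int|f|^2$, we get $s(0)>0$. The asymptotics in (b) follow from \eqref{eq:var}, the continuity of $s$ at $0$, and the bound $|\hat1_{B(0,R)}(u)|^2\le CR^{d-1}|u|^{-d-1}$.

\emph{Step 5: removing maximal rigidity.} For $d\ge2$, shift the last coordinate of each point of $\PP$ by an independent uniform variable on $[-1,1]$. The new process is simple and mixing. Conditioning on $\PP$ shows that it still satisfies (a), with spectral density
\[
s_1=\sigma^2s+\lambda_0(1-\sigma^2),\qquad\sigma(u)=\frac{\sin u_d}{u_d},
\]
where $\lambda_0$ is the intensity (see \cite[Proposition 5]{LR}). Since $s_1(0)=s(0)$, (b) also holds.

We have $s_1\ge c\min(1,u_d^2)$, so $z_d\in\I$ and $\Rg\subset\CC[t_1,\dots,t_{d-1}]$. On the annulus $s_1\le Cu_d^2$. So each $\psi\in\I$ vanishes on an open subset of the real hyperplane $\{u_d=0\}$, and hence on all of it. This gives the reverse inclusion.\qed

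\end{document}
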